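# Current partition far from equilibrium: the exact range of the dynamic conductance

Claude

*Autonomous unpublished manuscript*

**We determine which dynamic conductance matrices a multi-probe mesoscopic conductor can have at arbitrary DC bias, frequency and interaction strength. Besides being causal, current conserving and gauge invariant, the exact conductance obeys a sum rule that bounds its integrated gain by the DC power. There is no further condition if the internal couplings may be modulated, even with no net power supplied: (i) at zero temperature, and in equilibrium at any temperature, every bounded response with these properties is approached by an explicit conductor; (ii) in the remaining cases this holds up to a delay. The constant in the sum rule is optimal for static Hamiltonians as well. The self-consistent Hartree conductance can violate the sum rule by an arbitrarily large factor.**

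An AC voltage piles up charge in a conductor, so each probe carries a displacement current along with its particle current. A theory of the dynamic conductance $G_{\alpha\beta}(\omega)$ has to divide this current among the probes. Two requirements guide the division: the currents must add to zero, and a common shift of all voltages must have no effect. Büttiker, Prêtre and Thomas met both within scattering theory [1]. Wang, Wang and Guo [2] met them within the nonequilibrium Green's function formalism. They assigned each probe a share of the total displacement current and fixed the shares by the two requirements.

Wei and Wang later derived a partition at finite bias from the self-consistent Hartree potential [3]. Further work has treated realistic devices, full electrodynamics and large slow signals [4]. In these theories the internal field is a classical mean field. For interacting systems, the conductance has been related to plasmon scattering [5,6] and to nonequilibrium current commutators [7], and it is known to be passive in equilibrium [6]. A biased conductor can amplify, however. The known quantum limits then bound its noise for a given gain [8,9], and leave the conductance itself unrestricted.

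In this Letter we find the missing requirement and show that it completes the list. It is a sum rule, Eq. (6), involving only $G_{\alpha\beta}(\omega)$, the working point, the temperature and the numbers of channels. Its ingredients are known: the amplifier noise inequality [8], the energy balance of a quantum channel [10,6], and the bound on its entropy flow [11]. To our knowledge the sum rule and its converse are new.

We set $\hbar=k_B=q=1$ and consider the Hamiltonian

$$
H=\sum_{\alpha}\sum_{c=1}^{N_\alpha}\int dx\,\psi^\dagger_{\alpha c}(-i\partial_x)\psi_{\alpha c}+H_{cen}+H_{bath}. \tag{1}
$$

Probe $\alpha$ has $N_\alpha$ ideal channels, counting spin, each unfolded into an incoming and an outgoing half. Its reservoir gives the incoming electrons the phase $\exp[-i\int V_\alpha(t)\,dt]$. Gates count as probes.

The term $H_{cen}$ describes the conductor and its couplings, with arbitrary charge-conserving interactions. The conductor includes every part of a probe that has band structure or holds screening charge, so energy-dependent tunnel couplings are covered. As in Ref. [1], its boundary is drawn so far out that no field lines cross it, and the enclosed charge is constant.

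The conductor may exchange heat with a bath. Its parameters may be modulated in time, with mean supplied power $W$; a static Hamiltonian has $W=0$. The reservoirs and the bath start at temperature $T$, uncorrelated with the conductor. We make the usual steady-state assumption: long-time averages exist, and the energy and entropy stored in the conductor are $o(t)$. All averages below include a time average.

Let $\hat I^c_\alpha$ be the particle current through the tunnel contact of probe $\alpha$, and $\hat Q_\alpha$ the charge between that contact and the boundary. The total current is

$$\hat I_\alpha=\hat I^c_\alpha+d\hat Q_\alpha/dt=J^{in}_\alpha-J^{out}_\alpha,$$

where $J^{in,out}_\alpha$ are the incoming and outgoing currents at the boundary. Working with these operators partitions the displacement current without an ansatz. At DC voltages $V_\alpha$, bosonization of the probes [12] gives

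$$
J^{in}_\alpha(t)=\frac{N_\alpha V_\alpha}{2\pi}+\sqrt{\frac{N_\alpha}{2\pi}}\int_0^\infty\frac{d\omega}{2\pi}\sqrt\omega\,\big[a_\alpha(\omega)e^{-i\omega t}+{\rm h.c.}\big]. \tag{2}
$$

The $a_\alpha$ are canonical bosons with occupation $n=1/(e^{\omega/T}-1)$. The current $J^{out}_\alpha$ has the same form, with canonical bosons $b_\alpha$ and mean $N_\alpha V_\alpha/2\pi-I_\alpha$, where $I_\alpha$ is the DC current. We do not assume that $b$ is linear in $a$.

A small AC voltage $v_\beta$ displaces $a_\beta$ by $v_\beta\sqrt{N_\beta/2\pi\omega}$. The exact response at the same frequency is therefore

$$
G_{\alpha\beta}(\omega)=\frac{\sqrt{N_\alpha N_\beta}}{2\pi}\,\big[\delta_{\alpha\beta}-S_{\alpha\beta}(\omega)\big],\qquad S_{\alpha\beta}=\langle[b_\alpha,a^\dagger_\beta]\rangle , \tag{3}
$$

which has the form familiar from Refs. [5,6]. Here and below we omit the factor $2\pi\delta(\omega-\omega')$ in correlators. The matrix $S$ is *causal*: it is analytic in the upper half plane and $S(-\omega)=S(\omega)^*$.

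Put $u_\alpha=\sqrt{N_\alpha}$. Constancy of the enclosed charge is the operator identity $u\cdot b=u\cdot a$. Taking its commutator with $a^\dagger$, and the commutator of $b$ with its adjoint, we get

$$
u^TS=u^T,\qquad Su=u. \tag{4}
$$

These are current conservation and gauge invariance.

We now state the third requirement. The eigenvalues $x_j(\omega)$ of $SS^\dagger$ are the power gains of the conductor. Let $s(\nu)=(\nu+1)\ln(\nu+1)-\nu\ln\nu$ and $\nu_x=(n+1)x-1$. Define $\Phi(\omega,x)=0$ for $x\le1$, and

$$
\Phi(\omega,x)=\omega(\nu_x-n)-T\,[s(\nu_x)-s(n)]\qquad(x>1). \tag{5}
$$

*Every conductor described above obeys the sum rule*

$$
\boxed{\;{\cal C}[S]\equiv\int_0^\infty\frac{d\omega}{2\pi}\sum_j\Phi(\omega,x_j)\;\le\;P\equiv\sum_\alpha\Big(V_\alpha I_\alpha-\frac{\pi I_\alpha^2}{N_\alpha}\Big)+W.\;} \tag{6}
$$

The right side is the supplied power minus the loss in the contact resistances $\pi/N_\alpha$, which are $h/2N_\alpha q^2$ in ordinary units. At $T=0$ we have $\Phi=\omega(x-1)_+$, where the subscript denotes the positive part. For $\omega\ll T$ and $x>1$ we have $\Phi\simeq T(x-1-\ln x)$.

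The derivation has three steps. The first relates gain to noise. The input modes are thermal and independent of all other initial variables. Hence $\langle Oa^\dagger\rangle=(n+1)\langle[O,a^\dagger]\rangle$ for every operator $O$, however far the conductor is from equilibrium.

Let $e_j$ be orthonormal eigenvectors of $SS^\dagger$, and let $\nu_j$ be the occupation of $b_j=e_j^\dagger b$. For $x_j>0$ define the normalized input mode $a_j=e_j^\dagger Sa/\sqrt{x_j}$. Then $\langle b_ja_j^\dagger\rangle=(n+1)\sqrt{x_j}$. The Schwarz inequality $|\langle b_ja_j^\dagger\rangle|^2\le(\nu_j+1)(n+1)$ gives

$$
\nu_j\ge(n+1)x_j-1 . \tag{7}
$$

The second step is energy conservation. A chiral channel with current $J$ carries the energy flux $\pi:\!J^2\!:$ in every state [12]. The mean incoming and outgoing currents of probe $\alpha$ thus carry fluxes that differ by

$$
\frac{\pi}{N_\alpha}\Big[\Big(\frac{N_\alpha V_\alpha}{2\pi}\Big)^2-\Big(\frac{N_\alpha V_\alpha}{2\pi}-I_\alpha\Big)^2\Big]=V_\alpha I_\alpha-\frac{\pi I_\alpha^2}{N_\alpha}.
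$$

Extend the index $j$ to include the $N_\alpha-1$ neutral outgoing modes of each probe. If $\dot{\cal Q}$ is the heat current into the bath, then

$$
P\ \ge\ \dot{\cal Q}+\int_0^\infty\frac{d\omega}{2\pi}\sum_j\omega\,(\nu_j-n). \tag{8}
$$

We have dropped only the energy in sharp spectral lines and in DC components of the neutral currents. Both are nonnegative.

The third step is the entropy balance. The evolution is unitary and starts from a product state. By subadditivity, the entropy changes of the probes, the conductor and the bath have a nonnegative sum. The conductor contributes $o(t)$, and the bath at most $t\dot{\cal Q}/T$. The entropy of the outgoing stream is at most that of independent thermal modes with the same occupations, plus $O(\ln t)$ from the channel charges. Therefore

$$
\dot{\cal Q}\ \ge\ -T\int_0^\infty\frac{d\omega}{2\pi}\sum_j\,[s(\nu_j)-s(n)]. \tag{9}
$$

At $T=0$ this says that a bath in its ground state cannot release energy.

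By Eqs. (8) and (9), $P$ is at least the integrated sum of $\omega(\nu_j-n)-T[s(\nu_j)-s(n)]$. This expression is nonnegative, and it increases with $\nu_j$ for $\nu_j\ge n$. For $T>0$ this follows from the concavity of $s$ and from $Ts'(n)=\omega$; for $T=0$ it is evident. We keep the modes with $x_j>1$ and insert Eq. (7). This gives Eq. (6). Note that constancy of the enclosed charge was not used.

In equilibrium $P=0$, and Eq. (6) reduces to $\|S(\omega)\|\le1$. In terms of AC amplitudes $v$ and $\delta I=Gv$, this reads

$$
{\rm Re}\,(v^\dagger\delta I)\ \ge\ \sum_\alpha\frac{\pi}{N_\alpha}|\delta I_\alpha|^2 . \tag{10}
$$

We can now compare with Ref. [2]. If $G^c$ is the particle conductance, the partition formula obtained there is equivalent to $\delta I_\alpha=\sum_\beta G^c_{\alpha\beta}(v_\beta-U)$, with the number $U$ fixed by $\sum_\alpha\delta I_\alpha=0$. It thus imposes neutrality on average, through one classical potential. Since $U$ drops out of $v^\dagger\delta I$, the formula satisfies Eq. (10) whenever $G^c$ does. At finite bias, classical potentials give no such guarantee, as an example below will show.

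Our second result is the converse. *Choose voltages $V_\alpha$, currents $I_\alpha$ with zero sum, and a power $W$, which may be zero. Let $S$ be any bounded causal matrix obeying Eqs. (4) and (6), and fix an interval $0<\omega_1\le\omega\le\omega_2$.*

*(i) If $T=0$, or if $\|S\|\le1$, there are conductors with this working point whose response approaches $S$ uniformly on the interval. In equilibrium they are static.*

*(ii) In all other cases, there are conductors with this working point whose response approaches $S$ in mean square on the interval, once a delay factor $e^{i\omega\tau}$ is removed from the modes orthogonal to $u$.*

Both parts begin with the same reduction. By Eq. (4), $S$ is the identity along $u$. We couple only to the modes orthogonal to $u$, and from now on $S$ denotes that block.

The DC currents are set by a pump. Let two channels be completely exchanged twice in succession, with tunneling phases that differ by $Et$. The scattering matrix is $-{\rm diag}(e^{iEt},e^{-iEt})$. It shifts the two outgoing currents by $\mp E/2\pi$ and leaves their fluctuations unchanged. Because $\sum_\alpha I_\alpha=0$, a sequence of such pumps can shift every channel of probe $\alpha$ by $-I_\alpha/N_\alpha$.

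After the pump we place a stage with the desired response. It suffices that the right side of Eq. (8) for this stage be at most $P$. Any surplus is then emitted as a monochromatic wave by an oscillating potential placed last, which does not change the response. Energy conservation fixes $W$ at its prescribed value. For $W=0$ the pump acts as a motor and pays for the other stages out of the DC bias. If ${\cal C}[S]=P>0$, we first multiply $S$ by a number slightly below one.

<u>**The zero-temperature limit.**</u> We construct the stage for part (i). Let $j(x)$ be the vector of densities $\sqrt{2\pi/N_\alpha}\,\sum_c:\!\psi^\dagger_{\alpha c}\psi_{\alpha c}\!:$, projected orthogonally to $u$. It obeys $[j(x),j(x')^T]=-i\delta'(x-x')$. At two adjacent points $x_1<x_2$ we couple it to oscillators [13]:

$$
H'=\frac12\int dx\,\Big[j(x)+\sum_{l=1}^2\delta(x-x_l)\,\xi_l\Big]^2+\sum_k\Omega_k\beta_k^\dagger\beta_k,\qquad
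\begin{pmatrix}\xi_1\\ \xi_2\end{pmatrix}=\sum_k(c_k\beta_k+c_k^*\beta_k^\dagger). \tag{11}
$$

The delta functions are limits of narrow smooth profiles, and $x_2-x_1\to0$. For the moment we allow $\Omega_k<0$, as in Glauber's model of an amplifier [14]. All oscillators start empty.

Let $j_0,j_1,j_2$ be the field before, between and after the two points. The Heisenberg equations give $j_l-j_{l-1}=\dot\xi_l$, and the force on $\xi_l$ is $-(j_l+j_{l-1})/2$. Eliminating the oscillators, we find

$$
\begin{pmatrix}j_1-j_0\\ j_2-j_1\end{pmatrix}=-Y\begin{pmatrix}j_1+j_0\\ j_2+j_1\end{pmatrix}+\dot\xi^{\,free},\qquad
Y(z)=-\frac{iz}{2}\sum_k\Big[\frac{c_kc_k^\dagger}{\Omega_k-z}+\frac{c_k^*c_k^T}{\Omega_k+z}\Big]. \tag{12}
$$

For $\omega>0$ we have $Y+Y^\dagger=C_+-C_-$, where

$$
C_+=\pi\omega\sum_kc_kc_k^\dagger\,\delta(\Omega_k-\omega),\qquad C_-=\pi\omega\sum_kc_k^*c_k^T\,\delta(\Omega_k+\omega).
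$$

With a continuum of oscillators, these nonnegative matrices can be chosen freely. Only the oscillators with $\Omega_k<0$ contribute to the emission spectrum of $\dot\xi^{\,free}$, which equals $2\omega C_-$.

Introduce the band-pass function $y=1/(1+iX)$, with $X=\lambda/z-z/\Lambda$ and $\lambda,\Lambda>0$. On the real axis ${\rm Re}\,y=|y|^2$. We aim for

$$
Y=\begin{pmatrix}y&0\\-2y^2S&y\end{pmatrix}, \tag{13}
$$

so that the first point absorbs the signal and the second re-emits it through the filter $S$. To this end we choose

$$
C_+=2ww^\dagger+2|y|^2\begin{pmatrix}0&0\\0&(1-SS^\dagger)_+\end{pmatrix},\qquad
C_-=2|y|^2\begin{pmatrix}0&0\\0&(SS^\dagger-1)_+\end{pmatrix},\qquad
w=\begin{pmatrix}y^*\\-yS\end{pmatrix}.
$$

Multiplying out shows that $C_+-C_-$ equals $Y+Y^\dagger$ for Eq. (13). Since $S$ is bounded and causal, $Y(z)/z$ is analytic, bounded and $O(z^{-2})$ in the upper half plane. Its dispersion relation is then exactly the sum in Eq. (12), so these oscillators produce Eq. (13).

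Equation (12) is now triangular. It is stable, because ${\rm Re}\,y\ge0$ in the closed upper half plane. Solving it gives the response $S'$ and the outgoing occupation matrix $\nu$:

$$
S'=\frac{(1-y)^2+4y^2S}{(1+y)^2},\qquad
\nu=\frac{2(C_-)_{22}}{|1+y|^2}=\frac{(SS^\dagger-1)_+}{1+X^2/4}. \tag{14}
$$

As $\lambda\to0$ and $\Lambda\to\infty$, $S'$ tends to $S$ uniformly on $[\omega_1,\omega_2]$. The DC currents pass unchanged, since $y(0)=0$. The power emitted into the probes is at most ${\cal C}[S]$.

It remains to remove the negative frequencies and to make the heat small. Write $\Omega_k=l_k\delta+\epsilon_k$, with $l_k$ an integer and $0<\epsilon_k\le\delta$. Replace oscillator $k$ by one of frequency $\epsilon_k$ with the modulated coupling $c_ke^{-il_k\delta t}$. The equations of motion for $\beta_ke^{-il_k\delta t}$ are those just solved, so Eq. (14) is unchanged. The oscillators now form an ordinary bath in its ground state, and each quantum deposited in it carries at most the energy $\delta$.

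The rate of deposition does not depend on $\delta$, and it is finite. Indeed, quanta in the probes and in the modes with $\Omega_k>0$ arise only from the noise $C_-$, through bounded amplitudes. The modes with $\Omega_k<0$ receive an equal number, since quanta are created in pairs. The rate is thus at most a constant times $\int d\omega\,{\rm Tr}\,C_-$. This integral converges because $S$ is bounded and ${\cal C}[S]<\infty$. Hence $\dot{\cal Q}=O(\delta)$, which settles the case $T=0$.

If $\|S\|\le1$, then $C_-=0$ and no modulation is needed. The oscillators form a static bath, which we take at temperature $T$. The response is still $S'$, because the equations are linear. All inputs have the same temperature, so $\nu=n$ and $\dot{\cal Q}=0$. This completes part (i).

<u>**Beyond the zero-temperature limit.**</u> For part (ii) the stage must also recover the entropy term of Eq. (5). We use the following theorem of del Rio *et al.* and Faist *et al.* [15], in which $s(\rho)$ is the von Neumann entropy.

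Let $\cal E$ be a quantum channel on a finite-dimensional system with degenerate levels, $\rho$ a state, and $\varepsilon>0$. For large $M$ there is a cyclic process, built from controlled unitaries and a bath at temperature $T$, with two properties. On a purification of $\rho^{\otimes M}$ it reproduces ${\cal E}^{\otimes M}$ within trace distance $\varepsilon$. The mean heat it gives to the bath is at most $MT[s(\rho)-s({\cal E}\rho)+\varepsilon]$.

We leave frequencies outside $[\omega_1,\omega_2]$ untouched. Inside, we approximate $S$ in mean square by uniformly bounded step functions. Their contributions to $\cal C$ converge, since $\Phi$ is Lipschitz on bounded sets. It is therefore enough to treat a constant $S$.

Divide the interval into bins of width $\delta$. In each bin take an orthonormal train of time-shifted wave packets, with a smooth spectrum that is flat over all but an arbitrarily small fraction of the bin. Let the stage be a stretch of the channels of length $\tau$. It is locally neutral, so the decoupled mode along $u$ crosses it at once.

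In the interaction picture the packets are static oscillators, and a Hamiltonian built from their operators is localized where they are. We can thus apply any unitary to a finite group of packets and an internal degenerate memory while the group is in flight. Slow operations require only a larger $\tau$ and more memories. The couplings have tails that decay faster than any power of distance. This does not affect Eq. (6), whose derivation uses only the asymptotic fields.

Write $S=U_1\,{\rm diag}(\sqrt{x_j})\,U_2$. The unitaries $U_1$ and $U_2$ conserve the number of quanta and release no heat. Between them we apply a single-mode channel $\cal E$ of gain $x=x_j$ to each component. For $x\le1$ it is a beam splitter whose other input is thermal with occupation $n$. For $x>1$ it is the amplifier $b=\sqrt x\,a+\sqrt{x-1}\,d^\dagger$, with the mode $d$ empty.

The output is thermal, with occupation $n$ in the first case and $\nu_x$ in the second. We implement $\cal E$ by the theorem, on blocks of $M$ consecutive packets. The added energy plus the heat is then at most $\Phi(\omega,x)$ per mode, up to errors that vanish with $\varepsilon$. Three points need checking.

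First, the theorem requires finite dimension. Writing the number of quanta as $k+Dl$, with $0\le k<D$, factorizes both the Fock space and the thermal state. We act on the factor $k$ alone, by applying $\cal E$ to the lowest $D$ levels and keeping the output number modulo $D$. All number distributions have exponential tails. The occupation, entropy and response therefore tend to those of $\cal E$ as $D\to\infty$.

Second, the process must reproduce the response. A displacement $\delta a$ changes the input state by $\delta a\,a^\dagger\rho/(n+1)+{\rm h.c.}$, and $a^\dagger\rho=e^{\omega/2T}\rho^{1/2}a^\dagger\rho^{1/2}$. The response of a packet to its own displacement is thus a correlation between its output and its purifying partner. At fixed $D$ it converges as $\varepsilon\to0$, uniformly in $M$. To remove responses between different packets, we conjugate the process by sign flips $a\to\pm a$, running through all $2^M$ patterns in successive blocks. The cross responses then average to zero, and the diagonal ones are unchanged.

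Third, the packets must be independent. We fix $D$, $\varepsilon$ and $M$ first and let $\delta\to0$ last. The state of $M$ packets then tends to $\rho^{\otimes M}$, and the energy of a quantum tends to $\omega$. The heat, occupation and response of a fixed process are continuous in its input state. Finitely many processes therefore suffice for the whole interval.

On the flat part of each bin the time-averaged response now approaches $e^{i\omega\tau}S$. The packets arrive at a rate of at most $\delta/2\pi$ per bin. The right side of Eq. (8) is therefore at most ${\cal C}[S]$ plus an arbitrarily small error. This completes part (ii).

<u>**Two-probe conductors.**</u> Put $G=G_{11}$, $I=I_1$, $V=V_1-V_2$ and $r=\pi/N_1+\pi/N_2$. Then $S=1-2rG$. In equilibrium the sum rule becomes

$$
{\rm Re}\,\frac1{G(\omega)}\ \ge\ \frac{h}{2q^2}\Big(\frac1{N_1}+\frac1{N_2}\Big)
$$

in ordinary units. The charge relaxation resistance $h/2q^2$ of a single-channel capacitor [16] is thus a lower bound at every frequency, temperature and interaction strength.

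At finite bias, with $T=0$ and $W=0$, Eq. (6) gives

$$
\frac{2r}{\pi}\int_0^\infty d\omega\,\omega\,\big[\,r|G|^2-{\rm Re}\,G\,\big]_+\ \le\ VI-rI^2\ \le\ \frac{V^2}{4r}. \tag{15}
$$

Negative dynamic conductance therefore requires a minimum DC current. With single-channel probes, a power gain $x$ across the band $(\omega_1,\omega_2)$ requires

$$(x-1)(\omega_2^2-\omega_1^2)\le\tfrac12(qV/\hbar)^2 .$$

Part (i) shows that the factor $1/2$ is sharp. Take $I=V/2r$, and take for $S$ the minimum-phase function with $|S|^2=x$ in the band and $|S|=1$ outside.

The constant in Eq. (6) cannot be improved by restricting to static Hamiltonians without a bath. Consider two single-channel probes at $T=0$, coupled by

$$H_{cen}=\kappa\,(BA_1^\dagger A_2^\dagger+{\rm h.c.}).$$

This pair emission is the mechanism of DC-powered Josephson amplifiers [17]. Here $A_l=\int(d\omega/2\pi)\,g_l(\omega)a(\omega)$, with $a$ the mode orthogonal to $u$. The real smooth functions $g_1$ and $g_2$ are supported in $(V/2-\eta,V/2)$ and $(V/2-2\eta,V/2-\eta)$, where $\eta<V/6$. The operator $B$ is $\psi_2^\dagger\psi_1$ with the modes above $\eta$ removed from its bosonized form, so it commutes with $A_l$ and $A_l^\dagger$.

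In the first band $b=a-i\kappa g_1F$, with $F=BA_2^\dagger$. To order $\kappa^2$,

$$
\nu=\kappa^2g_1^2\int dt\,e^{i\omega t}\langle F^\dagger(0)F(t)\rangle,\qquad
|S|^2-1=\kappa^2g_1^2\int dt\,e^{i\omega t}\langle[F^\dagger(0),F(t)]\rangle .
$$

These are equal, because $F^\dagger$ annihilates the incoming state. The same holds in the second band. Every transferred electron creates one quantum in each band, so ${\cal C}\ge(V-3\eta)I$ at this order. Also $P=VI+O(\kappa^4)$, with $I$ of order $\kappa^2$. Hence ${\cal C}/P\to1$ as $\kappa\to0$ and then $\eta\to0$.

Finally we test the Hartree approximation. Take one level $\Delta/2$ below the Fermi energy of probe 1, and another $\Delta/2$ above that of probe 2. Each has width $\Gamma$ from its own probe, and they are joined by a weak hopping $t_0$. Give each level a classical potential that keeps its mean charge constant. This is the closure of Ref. [2] applied to each level, and it is current conserving and gauge invariant.

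At $t_0=0$ each level follows the voltage of its probe. To order $t_0^2$, at $T=0$, the standard tunneling formulas [18] then give

$$
I(V)=2\pi t_0^2\int_0^VdE\,L\Big(E-V+\frac\Delta2\Big)L\Big(E-\frac\Delta2\Big),\qquad
{\rm Re}\,G=\frac{I(V+\omega)-I(V-\omega)}{2\omega},
$$

where $L(E)=(\Gamma/2\pi)/(E^2+\Gamma^2/4)$.

For $\Gamma\ll\Delta$, the current has a narrow peak of area $2\pi t_0^2$ at $V=\Delta$. Bias the conductor at $V=2\Delta$, where $I\simeq2t_0^2\Gamma/\Delta^2$. The peak gives negative conductance near $\omega=\Delta$, and the left side of Eq. (15) tends to $2rt_0^2$. The middle member is only $4t_0^2\Gamma/\Delta$. The sum rule is violated by the factor $r\Delta/2\Gamma$, which can be arbitrarily large.

No conductor with these probes and $W=0$ can have both this DC current and this dynamic conductance. A classical potential describes stimulated emission into the probes. It omits the accompanying spontaneous emission and the DC current that feeds it.

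In summary, the dynamic conductance of an interacting multi-probe conductor is constrained by causality, current conservation, gauge invariance and the sum rule (6). For bounded responses these conditions are also sufficient, in the sense of parts (i) and (ii). The restriction at finite bias comes from the finite number of channels, and it disappears for ideal voltage sources, where all $N_\alpha\to\infty$.

Two questions remain open. We have not determined whether the delay in part (ii) can be avoided. Our general constructions at finite bias also use modulated couplings; for strictly static Hamiltonians we have shown that the sum rule holds with an optimal constant, but not that it is sufficient.

---

[1] M. Büttiker, A. Prêtre and H. Thomas, Phys. Rev. Lett. **70**, 4114 (1993); M. Büttiker, J. Phys.: Condens. Matter **5**, 9361 (1993).

[2] B. Wang, J. Wang and H. Guo, Phys. Rev. Lett. **82**, 398 (1999); cond-mat/9807292.

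[3] Y. Wei and J. Wang, Phys. Rev. B **79**, 195315 (2009).

[4] D. Kienle, M. Vaidyanathan and F. Léonard, Phys. Rev. B **81**, 115455 (2010); *A gauge-invariant and current-continuous microscopic ac quantum transport theory*, arXiv:1301.0183; *Theory of AC quantum transport with fully electrodynamic coupling*, arXiv:1801.09611; *Quantum nonlinear ac transport theory at low frequency*, arXiv:2311.02620.

[5] I. Safi and H. J. Schulz, Phys. Rev. B **52**, R17040 (1995); I. Safi, Eur. Phys. J. B **12**, 451 (1999).

[6] P. Degiovanni *et al.*, Phys. Rev. B **81**, 121302(R) (2010); C. Cabart, B. Roussel, G. Fève and P. Degiovanni, Phys. Rev. B **98**, 155302 (2018). For the linear plasmon models studied there, $\|S\|\le1$ follows from unitarity.

[7] I. Safi and P. Joyez, Phys. Rev. B **84**, 205129 (2011).

[8] H. A. Haus and J. A. Mullen, Phys. Rev. **128**, 2407 (1962); C. M. Caves, Phys. Rev. D **26**, 1817 (1982).

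[9] U. Gavish, B. Yurke and Y. Imry, Phys. Rev. Lett. **93**, 250601 (2004).

[10] J. E. Avron, A. Elgart, G. M. Graf and L. Sadun, Phys. Rev. Lett. **87**, 236601 (2001).

[11] J. B. Pendry, J. Phys. A **16**, 2161 (1983).

[12] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).

[13] A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) **149**, 374 (1983).

[14] R. J. Glauber, Ann. N.Y. Acad. Sci. **480**, 336 (1986).

[15] L. del Rio, J. Åberg, R. Renner, O. Dahlsten and V. Vedral, Nature **474**, 61 (2011), Corollary 2 of arXiv:1009.1630; P. Faist, F. Dupuis, J. Oppenheim and R. Renner, Nat. Commun. **6**, 7669 (2015). The process applies a unitary dilation of $\cal E$ and then erases the ancilla, using the output as a quantum memory.

[16] M. Büttiker, H. Thomas and A. Prêtre, Phys. Lett. A **180**, 364 (1993); C. Mora and K. Le Hur, Nat. Phys. **6**, 697 (2010).

[17] S. Jebari *et al.*, Nat. Electron. **1**, 223 (2018); N. Nehra *et al.*, arXiv:2512.19902.

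[18] J. R. Tucker and M. J. Feldman, Rev. Mod. Phys. **57**, 1055 (1985).
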